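\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Eutactic stars and crosspolytopes inscribed in convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

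\begin{abstract}
We study the problem of inscribing a regular crosspolytope in a convex body in $\R^n$. We solve its fractional form, in which the directions of the axes decompose the identity matrix with positive weights. The solution holds in every dimension, needs no smoothness, and comes with a sharp lower bound on the size. It follows that every convex body has an inscribed crosspolytope with equal axes, whose volume is at least $e^{-n/2}$ times that of the regular one of the same radius. We do not settle the exact problem, but in odd prime power dimensions we obtain a new sufficient condition for it.
\end{abstract}

\subjclass[2020]{Primary 52A20; Secondary 55M25, 55M20, 55R40.}
\maketitle

\section{Introduction}

A \textit{crosspolytope} in $\R^n$ is the convex hull of $2n$ points $c\pm x_1,\dots,c\pm x_n$, where $x_1,\dots,x_n$ is a basis. It is \textit{regular} of radius $r$ if $x_i=ru_i$ for an orthonormal basis $u_1,\dots,u_n$. It is \textit{inscribed} in a set $K$ if its vertices lie on $\partial K$. Unit vectors $u_1,\dots,u_n$ are orthonormal exactly when $\sum_i u_iu_i^{\top}=I$. Allowing weights in this identity leads to the following notion.

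\begin{definition}\label{dfn:star}
A set $Z\subset S^{n-1}$ is \textit{eutactic} if there are $u_1,\dots,u_m\in Z$ and $w_1,\dots,w_m>0$ such that
\begin{equation}\label{eq:eutactic}
\sum_{i=1}^m w_i\,u_iu_i^{\top}=I .
\end{equation}
For such vectors, and for $r>0$, we call $\{c\pm ru_1,\dots,c\pm ru_m\}$ a \textit{eutactic star} with center $c$ and radius $r$. It is \textit{inscribed} in $K$ if it is contained in $\partial K$.
\end{definition}

The name is traditionally given to the vectors $\pm\sqrt{w_i}\,u_i$; here all the rays have the same length. In \eqref{eq:eutactic} we necessarily have $\sum_i w_i=n$ and $m\ge n$. The stars with $m=n$ are the vertex sets of regular crosspolytopes. By John's theorem and its converse \cite{John,Ball}, \eqref{eq:eutactic} says that the circumscribed ball of the star is the ellipsoid of least volume containing it.

Does every convex body have an inscribed regular crosspolytope? In the plane this is the convex case of the inscribed square problem, which goes back to Emch and Schnirelmann \cite{Emch,Schnirelmann}. For $n=3$ it is Problem 11.5 of Klee--Wagon \cite{Klee-Wagon}. A positive answer for smoothly embedded spheres of any dimension was announced by Guggenheimer \cite{Guggenheimer}, but the argument is incorrect, as explained in \cite{Karasev}. Makeev \cite{Makeev} treated smooth bodies in $\R^3$. When $n$ is an odd prime power, Karasev \cite{Karasev} treated smoothly embedded spheres and \textit{non-angular} convex bodies. These are the bodies whose interior is met by at least one of any $n$ mutually orthogonal lines through a boundary point. Akopyan--Karasev \cite{Akopyan-Karasev} treated simple polytopes in $\R^3$, and some non-simple ones.

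Much less is known in arbitrary dimension. For centrally symmetric bodies the answer is positive, by the theorem of Yamabe--Yujob\^o \cite{Yamabe-Yujobo}. Without symmetry, Hadwiger--Larman--Mani \cite{HLM} inscribe crosspolytopes with orthogonal axes in smooth strictly convex bodies, but the axes need not have the same length. The equivariant method meets two difficulties. Its obstruction is a mod $p$ Euler class, which requires $n$ to be a power of $p$. Moreover, when a body is approximated by smooth ones, the inscribed crosspolytopes may shrink to a corner.

In this paper, we overcome both difficulties for eutactic stars. We prove that \emph{every convex body in $\R^n$ has an inscribed eutactic star whose radius is at least the inradius of the body}. The obstruction that we use is an integer, namely the degree of a map between $n$-spheres, and no approximation is involved. This falls short of the original question, because the star may have more than $n$ pairs of points. To our knowledge, however, the result is new even for smooth bodies in any dimension that is not a prime power.

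The sections are arranged as follows:
\begin{itemize}
\item In Section 2, we collect the facts about eutactic sets that we need. In particular, a family of non-eutactic sets gives rise to a continuous field of quadratic forms.
\item In Section 3, we attach a point of $S^n$ to a complex-valued function on $S^{n-1}$ together with a quadratic form that is positive on its zeros. This construction, summarized in Proposition~\ref{prop:psi}, is our main tool.
\item In Section 4, we compute the resulting degree, treating convex bodies and smooth domains separately. The main result is Theorem~\ref{thm:convex}, in which the identity matrix may even be replaced by any nonzero positive semidefinite matrix. Theorem~\ref{thm:smooth} covers smooth domains with nonzero Euler characteristic, and hence the setting of \cite{Guggenheimer}.
\item In Section 5, we return to crosspolytopes. Corollary~\ref{cor:volume} gives, in every convex body, an inscribed crosspolytope with equal axes whose volume radius is within an absolute constant of the regular one. Theorem~\ref{thm:exact} gives a regular crosspolytope in odd prime power dimensions, provided that some number between zero and the inradius is not the radius of an inscribed star.
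\end{itemize}

\textbf{Convention.} Throughout, $n\ge2$, $S=S^{n-1}$ is the unit sphere of $\R^n$, and $B(c,r)$ is a closed ball. A convex body is compact and has nonempty interior. The eigenvalues of a real symmetric matrix $A$ are $\lambda_1(A)\le\dots\le\lambda_n(A)$. We write $A_+$ for the matrix obtained by replacing the negative eigenvalues by $0$. It depends continuously on $A$.

\tableofcontents

\section{Recollection of eutactic sets}

For a closed set $Z\subset S$, let
\[
C(Z)=\conv\{uu^{\top}\mid u\in Z\}.
\]
This is a compact convex set of positive semidefinite matrices of trace $1$, and $Z$ is eutactic if and only if $I/n\in C(Z)$. By Carath\'eodory's theorem, every element of $C(Z)$ is a convex combination of at most $n(n+1)/2$ of the matrices $uu^\top$.

The following lemma is classical; the second part is due to Dvoretzky--Rogers \cite{Dvoretzky-Rogers}.

\begin{lemma}\label{lem:DR}
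Let $u_1,\dots,u_m$ be unit vectors satisfying \eqref{eq:eutactic}.
\begin{enumerate}
\item The convex hull of the vectors $\pm u_i$ contains $B(0,1/\sqrt n)$.
\item The vectors can be reordered so that, for $1\le j\le n$,
\[
\dist\big(u_j,\R\{u_1,\dots,u_{j-1}\}\big)^2\ge 1-\frac{j-1}{n}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For a unit vector $y$ we have $1=\sum_iw_i\ip{u_i}{y}^2\le n\max_i\ip{u_i}{y}^2$, which proves (1). For a subspace $V$ of dimension $j-1$ we have $\sum_iw_i\dist(u_i,V)^2=n-j+1$. Since $\sum_iw_i=n$, we can choose the vectors in (2) one at a time.
\end{proof}

\begin{definition}
Let $T$ be a positive semidefinite matrix of trace $1$. A symmetric matrix $A$ \textit{separates $Z$ from $T$} if $\tr(AT)<0$ and $\ip{Au}{u}>0$ for all $u\in Z$.
\end{definition}

Note that $\tr(AT)<0$ forces $\lambda_1(A)<0$.

\begin{lemma}\label{lem:field}
Let $X$ be a compact metric space, and let $Z_x$, for $x\in X$, be the fibers of a closed subset of $X\times S$. Assume that $T\notin C(Z_x)$ for all $x$. Then there is a continuous map $x\mapsto A_x$ such that $A_x$ separates $Z_x$ from $T$. Moreover, any such map defined on a closed subset $Y\subset X$ extends to one on $X$.
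\end{lemma}
\begin{proof}
Fix $x$. If $Z_x$ is empty, then $-I$ separates it from $T$. Otherwise there are a symmetric matrix $A'$ and a real number $\beta$ with $\tr(A'T)<\beta<\ip{A'u}{u}$ for all $u\in Z_x$, and we take $A'-\beta I$. Since $S$ is compact and the family is closed, the same matrix works in a neighborhood of $x$. For each $x$ the separating matrices form a convex set, so a partition of unity gives the first statement.

A map given on $Y$ extends to a continuous field of symmetric matrices by Tietze's theorem, and the extension is separating on a neighborhood of $Y$. We patch it with the field constructed above, using a cutoff function equal to $1$ on $Y$ and supported in that neighborhood.
\end{proof}

\section{A map from admissible pairs to the sphere}

Let $\mathcal S$ be the space of continuous functions $s\colon S\to\C$ such that
\[
s(-u)=\overline{s(u)},
\]
with the supremum norm. We write $Z(s)\subset S$ for the zero set of $s$. We extend $s$ to $\R^n$ by $s(au)=as(u)$ for $a\ge0$.

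\begin{definition}
A pair $(A,s)$, with $A$ a symmetric matrix and $s\in\mathcal S$, is \textit{admissible} if $\lambda_1(A)<0$ and $\ip{Au}{u}>0$ for all $u\in Z(s)$.
\end{definition}

Let $E(A)=\ker A_+$ be the sum of the eigenspaces of $A$ with nonpositive eigenvalues. If $(A,s)$ is admissible, then $s$ has no zero on $S\cap E(A)$. If $\lambda_2(A)>0$, this sphere consists of two points, and the values of $s$ there will determine a point of $S^n$. If $\lambda_2(A)\le0$, then $s$ can be deformed canonically on this sphere to a real function, by the next lemma. Lifting the argument of a nonvanishing function on a sphere is a familiar device for pairs of quadratic forms; compare Calabi \cite{Calabi}.

\begin{lemma}\label{lem:argument}
Let $(A,s)$ be admissible with $\lambda_2(A)\le0$. Then $s$ has a continuous argument $\theta\colon S\cap E(A)\to\R$, unique up to adding a multiple of $2\pi$. Moreover, there is $\mu\in\pi\Z$ such that
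\begin{equation}\label{eq:mu}
\theta(u)+\theta(-u)=2\mu\quad\text{for all }u\in S\cap E(A).
\end{equation}
\end{lemma}
\begin{proof}
We have $\dim E(A)\ge2$. If $\dim E(A)\ge3$, the sphere is simply connected, so $\theta$ exists. If $\dim E(A)=2$, the antipodal map of the circle has degree $1$, while complex conjugation has degree $-1$. Hence the winding number of $s$ equals its own negative, and again $\theta$ exists. The function $\theta(u)+\theta(-u)$ is continuous and takes values in $2\pi\Z$. Since the sphere is connected, this function is constant and $\theta$ is unique as stated.
\end{proof}

We pass from one regime to the other by means of the continuous function
\[
\tau(A)=\begin{cases}
1&\text{if }\lambda_2\ge0,\\
1-2\lambda_2/\lambda_1&\text{if }\lambda_1/2\le\lambda_2\le0,\\
0&\text{if }\lambda_2\le\lambda_1/2.
\end{cases}
\]

\begin{definition}\label{dfn:sigma}
Let $(A,s)$ be admissible and $t\in[0,1]$. We define $\sigma_t\colon E(A)\to\C$ as follows. If $\lambda_2(A)>0$, let $\sigma_t=s$. If $\lambda_2(A)\le0$, let $\sigma_t(0)=0$ and, for $y\ne0$,
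\[
\sigma_t(y)=|s(y)|\exp\Big(i\mu+i\big(1-t+t\tau(A)\big)\big(\theta(y/|y|)-\mu\big)\Big).
\]
\end{definition}

Adding $2\pi$ to $\theta$ also adds $2\pi$ to $\mu$, so $\sigma_t$ is well defined. It is positively homogeneous and $|\sigma_t|=|s|$. By \eqref{eq:mu} and $e^{i\mu}=\pm1$, we have $\sigma_t(-y)=\overline{\sigma_t(y)}$. Finally, $\sigma_t=s$ on $E(A)$ if $t=0$ or $\tau(A)=1$.

\begin{lemma}\label{lem:continuity}
The value $\sigma_t(y)$ is a continuous function of $(A,s,t,y)$, where $(A,s)$ is admissible, $t\in[0,1]$ and $y\in E(A)$.
\end{lemma}
\begin{proof}
Let $(A_j,s_j,t_j,y_j)\to(A,s,t,y)$. It is enough to prove convergence of the values along a subsequence. If $y=0$, this follows from $|\sigma_t|=|s|$. If $\lambda_2(A_j)>0$ for infinitely many $j$, then $\tau(A)=1$, and the assertion for these $j$ is that $s_j(y_j)\to s(y)$.

In the remaining case we may assume that $\lambda_2(A_j)\le0$ for all $j$ and, by homogeneity, that $|y_j|=1$. Choose unit vectors $y_j'\in E(A_j)$ orthogonal to $y_j$, and pass to a subsequence with $y_j'\to y'$. Then $A_+y'=0$, so $y'\in E(A)$. The paths
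\[
a\longmapsto s_j(y_j\cos a+y_j'\sin a),\qquad 0\le a\le\pi,
\]
converge uniformly to a path in $\C\setminus\{0\}$. Hence their continuous arguments can be chosen to converge uniformly. The value of the argument at $a=0$ is $\theta_j(y_j)$, and the mean of its values at $a=0$ and $a=\pi$ is $\mu_j$. These converge to $\theta(y)$ and $\mu$ respectively, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:psi}
Let $(A,s)$ be admissible, and let $e$ be a unit eigenvector of $A$ for $\lambda_1(A)$. Then the point
\[
\Psi(A,s)=(\Psi_0,\Psi')=\frac{1}{|s(e)|}\big(\re\sigma_1(e),\ (\im\sigma_1(e))\,e\big)\in S^n\subset\R\times\R^n
\]
does not depend on $e$, and it depends continuously on $(A,s)$. Moreover, if $\re s$ is positive (or negative) on all of $S$, then $\Psi_0$ is positive (or negative).
\end{proposition}
\begin{proof}
If $\tau(A)>0$, then $\lambda_2>\lambda_1/2>\lambda_1$, so $e$ is unique up to sign. Changing the sign conjugates $\sigma_1(e)$ and leaves $\Psi$ unchanged. If $\tau(A)=0$, then $\Psi=(\cos\mu,0)$ for every choice of $e$.

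If $(A_j,s_j)\to(A,s)$, then any choice of unit eigenvectors for $\lambda_1(A_j)$ has a subsequence converging to a unit eigenvector for $\lambda_1(A)$. Thus continuity follows from Lemma~\ref{lem:continuity}.

The last statement is clear if $\lambda_2>0$. Let $\lambda_2\le0$ and $\re s>0$. We can choose $\theta$ with values in $(-\pi/2,\pi/2)$. Then $\mu=0$, and the argument $\tau(A)\theta(e)$ of $\sigma_1(e)$ lies in the same interval. If $\re s<0$, we use the interval $(\pi/2,3\pi/2)$, for which $\mu=\pi$.
\end{proof}

\section{Inscribed eutactic stars}

Let $F\colon\R^n\to\R$ be continuous. For $c\in\R^n$ and $r>0$, define $s_{c,r}\in\mathcal S$ by
\[
s_{c,r}(u)=\frac{F(c+ru)+F(c-ru)}{2}+i\,\frac{F(c+ru)-F(c-ru)}{2}.
\]
A similar splitting into sums and differences is used in \cite{Karasev}. The zero set is
\[
Z(s_{c,r})=\{u\in S\mid F(c+ru)=F(c-ru)=0\}.
\]
If $s_{c,r}(u)$ is nonzero and has argument $\theta$, then
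\begin{equation}\label{eq:signs}
F(c\pm ru)=\sqrt2\,|s_{c,r}(u)|\cos(\theta\mp\pi/4).
\end{equation}

The pair $(c,r)$ will vary in a cylinder
\[
D=B(0,R)\times[r_0,R].
\]
Its boundary is an $n$-sphere, consisting of the \textit{bottom} $r=r_0$, the \textit{side} $|c|=R$ and the \textit{top} $r=R$.

\subsection{The convex case}

Let $K$ be a convex body with inradius $\rho$. We choose the origin so that $B(0,\rho)\subset K$, and we choose $R$ so that $K$ lies in the interior of $B(0,R)$. Let
\[
F(x)=\inf\{a>0\mid x\in aK\}-1.
\]
Then $F$ is negative in the interior of $K$, zero on $\partial K$ and positive outside $K$. We have $F(x)\ge|x|/R-1$, with strict inequality for $x\ne0$. Since $|c+ru|+|c-ru|\ge2\max(|c|,r)$, it follows that
\begin{equation}\label{eq:far}
\re s_{c,r}>0\text{ on }S\quad\text{if }\max(|c|,r)\ge R.
\end{equation}
On the other hand,
\begin{equation}\label{eq:near}
\re s_{c,r}<0\text{ on }S\quad\text{if }|c|+r<\rho.
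\end{equation}

It remains to control $\Psi$ on the rest of the bottom, where the spheres may pass near corners of $K$. This rests on an elementary statement about circles.

\begin{lemma}\label{lem:circle}
Let $0<r\le\rho$ and $c\ne0$. Let $v=-c/|c|$, let $w$ be a unit vector orthogonal to $v$, and put $u(t)=v\cos t+w\sin t$. Assume that $t_0\in[0,\pi/2]$ satisfies
\[
c-ru(t_0)\in K\quad\text{and}\quad c+ru(t_0)\notin K.
\]
Then $c+ru(t)\notin K$ for every $t\in\R$ with $\sin t\ge\sin t_0$.
\end{lemma}
\begin{proof}
Suppose that $c+ru(t)\in K$ for such a $t$. The segment from $c-ru(t_0)$ to $c+ru(t)$ lies in $K\cap B(c,r)$. Since $-\sin t_0\le\sin t_0\le\sin t$, it contains a point
\[
x=c+hv+(r\sin t_0)\,w,\qquad |h|\le r\cos t_0.
\]
Hence the point $y=c+ru(t_0)$ equals $x+\kappa v$ for some $\kappa\ge0$.

Note that $x+|c|v=x-c\in B(0,r)\subset K$. If $\kappa\le|c|$, then $y$ lies between $x$ and $x-c$, so $y\in K$. If $\kappa>|c|$, then $y+c=y-|c|v$ lies between $x$ and $y$, and hence in $B(c,r)$. This means that $|y|\le r$, so again $y\in K$. Both cases contradict the hypothesis.
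\end{proof}

\begin{lemma}\label{lem:avoid}
Let $0<r\le\rho$, $c\ne0$ and $v=-c/|c|$. If $(A,s_{c,r})$ is admissible, then $\Psi(A,s_{c,r})\ne(0,v)$.
\end{lemma}
\begin{proof}
Assume that $\Psi(A,s_{c,r})=(0,v)$. Then we may take $e=v$ in Proposition~\ref{prop:psi}, and $\sigma_1(v)$ is a positive multiple of $i$. We will use repeatedly the following consequence of \eqref{eq:signs}:
\begin{equation}\label{eq:quarter}
\text{if $s_{c,r}(u)\neq0$ has argument $\pi/2$, then $c-ru\in K$ and $c+ru\notin K$.}
\end{equation}

If $\lambda_2(A)>0$, then $\sigma_1(v)=s_{c,r}(v)$, so $c-rv\in K$ and $c+rv\notin K$. This contradicts Lemma~\ref{lem:circle} with $t_0=0$ and $t=\pi$.

Now let $\lambda_2(A)\le0$. Choose a unit vector $w\in E(A)$ orthogonal to $v$, define $u(t)$ as in Lemma~\ref{lem:circle}, and write $\theta(t)$ for $\theta(u(t))$. After adding a multiple of $2\pi$ to $\theta$, we have
\[
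\mu+\tau(A)\big(\theta(0)-\mu\big)=\pi/2.
\]
Thus $\pi/2$ lies in the closed interval with endpoints $\theta(0)$ and $\mu$. By \eqref{eq:mu},
\begin{equation}\label{eq:ends}
\theta(-\pi/2)+\theta(\pi/2)=2\mu .
\end{equation}
Hence $\theta$ takes the value $\mu$ on $[-\pi/2,\pi/2]$, and therefore also the value $\pi/2$. Let $t_0\in[-\pi/2,\pi/2]$ be a solution of $\theta(t_0)=\pi/2$ with $|t_0|$ minimal. Replacing $w$ by $-w$ if necessary, we may assume that $t_0\ge0$.

By \eqref{eq:quarter}, Lemma~\ref{lem:circle} applies to $t_0$. In particular $F(c+ru(t))>0$ for $t_0\le t\le\pi/2$. By \eqref{eq:signs} and continuity, $\theta$ stays in $(-\pi/4,3\pi/4)$ on this interval. Since $\mu\in\pi\Z$, \eqref{eq:ends} leaves two possibilities:
\[
\mu\le0\text{ and }\theta(-\pi/2)<\pi/4,\qquad\text{or}\qquad \mu\ge\pi\text{ and }\theta(-\pi/2)>5\pi/4.
\]
In both cases $\theta(-\pi/2)$ is on the same side of $\pi/2$ as $\mu$. Therefore $\pi/2$ lies in the closed interval with endpoints $\theta(0)$ and $\theta(-\pi/2)$, and $\theta(t_1)=\pi/2$ for some $t_1\in[-\pi/2,0]$.

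By \eqref{eq:quarter}, the point $c+ru(t_1+\pi)=c-ru(t_1)$ belongs to $K$. By the minimality of $|t_0|$, we have $\sin(t_1+\pi)=\sin|t_1|\ge\sin t_0$. This contradicts Lemma~\ref{lem:circle}.
\end{proof}

\begin{proposition}\label{prop:degree}
Let $0<r_0<\rho$. Let $A_{c,r}$ be a continuous field of symmetric matrices on $\partial D$ such that all the pairs $(A_{c,r},s_{c,r})$ are admissible. Then the map
\[
\psi\colon\partial D\longrightarrow S^n,\qquad\psi(c,r)=\Psi(A_{c,r},s_{c,r}),
\]
has degree $\pm1$.
\end{proposition}
\begin{proof}
Define a continuous map $G\colon\partial D\to\R^{n+1}\setminus\{0\}$ by $G(c,r)=(g(c,r),-c)$, where
\[
g(c,r)=\begin{cases}
\max(\rho-r_0-|c|,\,0)&\text{on the bottom},\\
0&\text{on the side},\\
|c|-R&\text{on the top}.
\end{cases}
\]
We compare $G$ with the affine isomorphism $(c,r)\mapsto(\frac{r_0+R}{2}-r,-c)$, which vanishes at an interior point of $D$. The two maps have the same second component. At the two points of $\partial D$ with $c=0$, their first components have the same sign. Hence the linear homotopy between them avoids $0$, and $G/|G|$ has degree $\pm1$.

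We claim that $\psi\ne G/|G|$ at every point. On the side and the top we have $g\le0$, while $\Psi_0>0$ by \eqref{eq:far} and Proposition~\ref{prop:psi}. On the part of the bottom with $|c|<\rho-r_0$ we have $g>0$, while $\Psi_0<0$ by \eqref{eq:near}. On the rest of the bottom, $G/|G|=(0,-c/|c|)$, and Lemma~\ref{lem:avoid} applies. It follows that $\psi$ is homotopic to $-G/|G|$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:convex}
Let $K\subset\R^n$ be a convex body with inradius $\rho$, and let $T$ be a positive semidefinite matrix of trace $1$. Then there are a point $c$, a radius $r\ge\rho$, unit vectors $u_1,\dots,u_m$ with $m\le n(n+1)/2$, and positive numbers $a_1,\dots,a_m$ such that
\[
c\pm ru_i\in\partial K\quad\text{for all }i,\qquad\text{and}\qquad\sum_{i=1}^ma_i\,u_iu_i^{\top}=T.
\]
In particular, $K$ has an inscribed eutactic star of radius at least $\rho$.
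\end{theorem}
\begin{proof}
Fix $0<r_0<\rho$, and assume that $T\notin C(Z(s_{c,r}))$ for all $(c,r)\in D$. By Lemma~\ref{lem:field}, there is a continuous field $A_{c,r}$ on $D$ separating $Z(s_{c,r})$ from $T$. The pairs $(A_{c,r},s_{c,r})$ are admissible, so the map $\psi$ extends continuously to $D$. Then its degree is $0$, contrary to Proposition~\ref{prop:degree}.

Hence, for each $r_0<\rho$, there is $(c,r)\in D$ such that $T$ is a convex combination of $n(n+1)/2$ matrices $u_iu_i^\top$ with $c\pm ru_i\in\partial K$, zero coefficients being allowed. The center, the radius, the vectors and the coefficients all range over compact sets. We let $r_0\to\rho$, pass to a convergent subsequence, and discard the terms with coefficient zero. The last statement is the case $T=I/n$.
\end{proof}

\begin{example}
Let $K=\{x\mid\ip{Qx}{x}\le1\}$ be an ellipsoid. If $c\pm ru\in\partial K$, then $\ip{Qc}{u}=0$. Since a eutactic set spans $\R^n$, every inscribed eutactic star has center $0$. Multiplying \eqref{eq:eutactic} by $Q$ and taking traces gives $r^2=n/\tr Q$. Thus the center and the radius are unique. For a ball we get $r=\rho$, so the bound in Theorem~\ref{thm:convex} is sharp in every dimension.
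\end{example}

\subsection{The smooth case}

When the boundary is smooth, convexity can be replaced by a topological hypothesis. It is the same as the one in Gromov's theorem on inscribed simplices \cite{Gromov}.

\begin{theorem}\label{thm:smooth}
Let $M\subset\R^n$ be a compact smooth $n$-dimensional submanifold with boundary, such that $\chi(M)\ne0$. Then $\partial M$ contains a eutactic star. In particular, so does every smoothly embedded $(n-1)$-sphere in $\R^n$.
\end{theorem}
\begin{proof}
Choose a smooth function $F$ such that $M=\{F\le0\}$, $0$ is a regular value, the critical points in $M$ are nondegenerate, and $F(x)=|x|$ for large $|x|$. One of the points $c\pm ru$ has norm at least $\max(|c|,r)$, and $F$ is bounded below. Hence we can choose $R$ such that \eqref{eq:far} holds and $F(x)>0$ for $|x|\ge R$.

Choose $\delta>0$ such that $\nabla F\ne0$ on the compact set $\{|F|\le\delta\}$, and put $\nu=\nabla F/|\nabla F|$ there. Uniformly for $|c|\le R$ and $u\in S$, we have
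\[
s_{c,r}(u)=F(c)+ir\ip{\nabla F(c)}{u}+O(r^2).
\]
Therefore, for $r_0$ small enough, the following statements hold for $|c|\le R$:
\begin{enumerate}
\item if $|F(c)|\ge\delta/2$, then $\re s_{c,r_0}$ has the sign of $F(c)$ on all of $S$;
\item if $|F(c)|\le\delta/2$ and $\ip{\nu(c)}{u}^2\ge1/(2n)$, then $\im s_{c,r_0}(u)$ has the sign of $\ip{\nu(c)}{u}$.
\end{enumerate}
Let $\eta$ be a continuous function equal to $1$ where $|F|\le\delta/2$ and to $0$ where $|F|\ge\delta$. On the bottom of $D$, put
\[
A_{c,r_0}=-I+2\eta(c)\big(I-n\,\nu(c)\nu(c)^{\top}\big).
\]
This matrix has trace $-n$. It separates $Z(s_{c,r_0})$ from $I/n$. Indeed, in case (1) the zero set is empty, and in case (2) we have $\ip{A_{c,r_0}u}{u}=1-2n\ip{\nu(c)}{u}^2>0$ on the zero set.

Assume that $\partial M$ contains no eutactic star. By Lemma~\ref{lem:field}, this field extends to a separating field on $D$. Hence $\psi(c,r)=\Psi(A_{c,r},s_{c,r})$ has degree $0$ on $\partial D$. We compare $\psi$ with
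\[
H(c,r)=\big(F(c)+L(r-r_0),\ \nabla F(c)\big),
\]
where $L>0$ satisfies $L(R-r_0)>-\min F$. On the side and the top, both maps have positive first component. On the bottom, in case (1), both first components have the sign of $F(c)$. In case (2) we have $\lambda_2=1$, and we may take $e=\nu(c)$. Then both second components are positive multiples of $\nu(c)$. So the linear homotopy from $\psi$ to $H$ avoids $0$ on $\partial D$.

The zeros of $H$ in $D$ are the points $(c,r_0-F(c)/L)$, where $c$ is a critical point of $F$ in $M$. The Jacobian determinant at such a point is $L\det\nabla^2F(c)$, up to a sign depending only on $n$. By Morse theory, the degree of $H$ is $\pm\chi(M)\ne0$, which is a contradiction.

Finally, the compact region bounded by a smoothly embedded sphere is acyclic by Alexander duality, so its Euler characteristic is $1$.
\end{proof}

\section{Inscribed crosspolytopes}

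\subsection{Arbitrary dimension}

By Hadamard's inequality, the regular crosspolytopes have the largest volume, namely $(2r)^n/n!$, among all crosspolytopes whose axes have length $2r$. Theorem~\ref{thm:convex} gives an inscribed one for which the $n$-th root of the volume is within an absolute constant of this maximum.

\begin{corollary}\label{cor:volume}
Every convex body $K\subset\R^n$ with inradius $\rho$ has an inscribed crosspolytope $P$ whose axes all have the same length $2r$, such that $\rho\le r\le\sqrt n\,\rho$ and
\[
\operatorname{vol}(P)\ \ge\ \sqrt{\frac{n!}{n^n}}\cdot\frac{(2r)^n}{n!}\ >\ e^{-n/2}\,\frac{(2r)^n}{n!}.
\]
\end{corollary}
\begin{proof}
Take the eutactic star given by Theorem~\ref{thm:convex}. By Lemma~\ref{lem:DR}(1), $K$ contains $B(c,r/\sqrt n)$, so $r\le\sqrt n\,\rho$. Order the vectors as in Lemma~\ref{lem:DR}(2), and let $P$ have vertices $c\pm ru_1,\dots,c\pm ru_n$. Then $\det(u_1,\dots,u_n)^2\ge n!/n^n$, and the volume of $P$ is $|\det(u_1,\dots,u_n)|\,(2r)^n/n!$.
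\end{proof}

\subsection{Odd prime power dimension}

Let $\mathcal N\subset\mathcal S$ be the space of functions whose zero set contains no orthonormal basis. It contains the sphere of affine functions
\[
\ell\colon S^n\longrightarrow\mathcal N,\qquad\ell_{(a,b)}(u)=a+i\ip{b}{u}.
\]
We first show that $\Psi(A,s)$ is the result of deforming $s$ to this sphere.

\begin{lemma}\label{lem:deformation}
On the space of admissible pairs with $\tr A<0$, the maps $(A,s)\mapsto s$ and $(A,s)\mapsto\ell_{\Psi(A,s)}$ take values in $\mathcal N$ and are homotopic as maps to $\mathcal N$.
\end{lemma}
\begin{proof}
For $t\in[0,1]$, let $P_t=(\tfrac12t\lambda_1I-A)_+$. This matrix is nonzero and its image lies in $E(A)$. We concatenate four homotopies. Each of them is jointly continuous in $(A,s,t,u)$, by Lemma~\ref{lem:continuity} and Proposition~\ref{prop:psi}. Since $S$ is compact, each is continuous as a map to $\mathcal S$.

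The first is $u\mapsto s(y)$, where $y=(1-t)u+tP_0u$. Since $\tr A<0$, every orthonormal basis contains a vector $u$ with $\ip{Au}{u}<0$. Let $\xi_j$ be its coordinates in an orthonormal eigenbasis of $A$. Then
\[
\ip{Ay}{y}\le(1-t)^2\ip{Au}{u}+t^2\sum_{\lambda_j<0}\lambda_j^3\,\xi_j^2<0.
\]
Hence $s(y)\ne0$, and the homotopy stays in $\mathcal N$.

The second is $u\mapsto\sigma_t(P_0u)$, and the third is $u\mapsto\sigma_1(P_tu)$. Their zero sets lie in the proper subspaces $\ker P_0$ and $\ker P_t$, so they stay in $\mathcal N$ as well.

We have arrived at $s'(u)=\sigma_1(P_1u)$. If $\tau(A)=0$, then $\Psi'=0$ and $s'(u)=|s(P_1u)|\,\Psi_0$. If $\tau(A)>0$, then $P_1u=\tfrac12|\lambda_1|\ip{u}{e}\,e$, and
\[
s'(u)=\tfrac12|\lambda_1|\,|s(e)|\,\big(\Psi_0\,|\ip{u}{e}|+i\ip{\Psi'}{u}\big).
\]
The fourth homotopy is $(1-t)s'+t\,\ell_{\Psi}$. For $t>0$, its real part is $\Psi_0$ times a positive function, and its imaginary part is a positive multiple of $\ip{\Psi'}{u}$. So its zero set is empty or is contained in a hyperplane.
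\end{proof}

The next proposition is Karasev's obstruction \cite[\S3]{Karasev}, in the form that we need. It relies on the following theorem of Volovikov \cite[Proposition 3]{Volovikov}. Let $n=p^k$ with $p$ an odd prime, and let $\Gamma=(\Z/p)^k$ act on $SO(n)$ by permuting the columns simply transitively. Then the map
\[
H^j(B\Gamma;\F_p)\longrightarrow H^j(SO(n)/\Gamma;\F_p)
\]
is injective for $j<2(p^k-p^{k-1})$.

\begin{proposition}\label{prop:essential}
If $n$ is an odd prime power, then $\ell\colon S^n\to\mathcal N$ is not null-homotopic.
\end{proposition}
\begin{proof}
Write the permutation representation of $\Gamma$ as $\R^n=\R\mathbf 1\oplus W$, where $\mathbf 1=(1,\dots,1)$. The representation $W$ is a sum of nontrivial two-dimensional representations. Its Euler class is therefore a product of nonzero linear forms in the polynomial generators of $H^*(B\Gamma;\F_p)$, and it is nonzero. Let $Y=SO(n)/\Gamma$. Since $n-1<2(p^k-p^{k-1})$, the associated bundle $W_Y$ over $Y$ has nonzero mod $p$ Euler class.

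Assume that $\ell$ extends to a map $x\mapsto s_x$ from the ball $B^{n+1}$ to $\mathcal N$. For $g\in SO(n)$ with columns $g_1,\dots,g_n$, the formula
\[
(x,g)\longmapsto\big(s_x(g_1),\dots,s_x(g_n)\big)\in\C^n
\]
defines a nowhere vanishing section of the bundle over $B^{n+1}\times Y$ associated with $\C^n=(\R\mathbf 1\oplus i\R^n)\oplus W$. The first summand is trivialized by $(a,b)\mapsto a\mathbf 1+ig^{\top}b$. In this trivialization, the section equals $(x,0)$ over $S^n\times Y$. Hence its relative Euler class is the cross product of a generator of $H^{n+1}(B^{n+1},S^n;\F_p)$ with the Euler class of $W_Y$. This is nonzero by the K\"unneth theorem, which is impossible for a nowhere vanishing section.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $n$ be an odd prime power, let $K\subset\R^n$ be a convex body with inradius $\rho$, and let $0<r_0<\rho$. If $K$ has no inscribed eutactic star of radius exactly $r_0$, then it has an inscribed regular crosspolytope of radius greater than $r_0$.
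\end{theorem}
\begin{proof}
By the hypothesis and \eqref{eq:far}, the set $Z(s_{c,r})$ is not eutactic for any $(c,r)\in\partial D$. Lemma~\ref{lem:field} gives a field on $\partial D$ separating these sets from $I/n$. By Proposition~\ref{prop:degree}, the resulting map $\psi\colon\partial D\to S^n$ is a homotopy equivalence. By Lemma~\ref{lem:deformation}, the map $(c,r)\mapsto s_{c,r}$ from $\partial D$ to $\mathcal N$ is homotopic to $\ell\circ\psi$. By Proposition~\ref{prop:essential}, it does not extend to a map $D\to\mathcal N$. Therefore $Z(s_{c,r})$ contains an orthonormal basis for some $(c,r)$ in the interior of $D$.
\end{proof}

\begin{corollary}\label{cor:polytope}
Let $n$ be an odd prime power, and let $K\subset\R^n$ be an $n$-dimensional convex polytope. If none of the tangent cones at the vertices of $K$ has an inscribed eutactic star, then $K$ has an inscribed regular crosspolytope.
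\end{corollary}
\begin{proof}
By compactness, we can choose $0<r_0<\rho$ so small that the facets meeting any given ball of radius $2r_0$ have a common point. Suppose that a eutactic star with center $c$ and radius $r_0$ is inscribed in $K$, and let $U$ be the interior of $B(c,2r_0)$. The facets meeting $U$ have a common vertex. Let $V$ be the tangent cone at this vertex.

If $y\in U\setminus K$, then the segment from $c$ to $y$ leaves $K$ through a facet whose inequality is violated by $y$. This facet meets $U$, so $y\notin V$. Thus $V\cap U=K\cap U$, and the star is inscribed in $V$, contrary to the hypothesis. We conclude by Theorem~\ref{thm:exact}.
\end{proof}

\begin{remark}
In \cite{Akopyan-Karasev}, the contribution of a corner to the obstruction is shown to vanish by deforming the corner to a half-space, through solid angles with no inscribed regular octahedron. Lemma~\ref{lem:avoid} makes such a deformation unnecessary for corners with no inscribed star, in every dimension. A regular crosspolytope inscribed in a tangent cone can be shrunk towards the vertex until it is inscribed in the polytope. Hence, in odd prime power dimension, a polytope with no inscribed regular crosspolytope would have a vertex cone with an inscribed eutactic star but no inscribed regular crosspolytope. Our argument does not decide this case, nor the existence of regular crosspolytopes when $n$ is not a prime power.
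\end{remark}

\end{document}
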